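\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\coTHH}{\mathrm{coTHH}}
\newcommand{\coHH}{\mathrm{coHH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sma}{\wedge}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Collapse Criteria for Topological coHochschild Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
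\keywords{Topological coHochschild homology, coalgebra, Hochschild--Kostant--Rosenberg, free loop space, Massey product}
\subjclass[2020]{Primary: 55P35, 16T15; Secondary: 16E40, 55S30, 55T20, 55P43}

\begin{document}

\begin{abstract}
Bohmann, Gerhardt, H\o genhaven, Shipley and Ziegenhagen showed that the coB\"okstedt spectral sequence of a cocommutative coalgebra spectrum collapses when the homology is cofree on classes of even degree. We allow cogenerators of all degrees. We identify the first nonzero differential, obtain a necessary and sufficient condition for collapse, and show that this condition holds in the absence of $p$-torsion. For spaces with exterior cohomology we compute the homology of the free loop space in a range of degrees that is optimal for $p\geq 5$, and in all degrees when there are at most three generators. At every prime we construct closed manifolds with exterior cohomology for which collapse fails.
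\end{abstract}
\maketitle

\section{Introduction}

Topological coHochschild homology (coTHH) is an invariant of coalgebra spectra, introduced by Hess and Shipley \cite{HS} as a topological version of Doi's coHochschild homology \cite{Doi}. For a simply connected space $X$ it recovers the free loop space, in the sense that $\coTHH(\Sigma^\infty_+X)\simeq\Sigma^\infty_+\LL X$ \cite{HS,Mal}. Its homology with coefficients in a field $k$ is the abutment of the coB\"okstedt spectral sequence
\[
E_2^{s,t}=\coHH_{s,t}(H_*(C;k))\Rightarrow H_{t-s}(\coTHH(C);k)
\]
of Bohmann, Gerhardt, H\o genhaven, Shipley and Ziegenhagen \cite{BGHSZ}. Their Hochschild--Kostant--Rosenberg theorem for coalgebra spectra \cite[Theorem 1.3]{BGHSZ} gives collapse at $E_2$ when $C$ is cocommutative and $H_*(C;k)$ is a divided power coalgebra on cogenerators of nonnegative even degree, finitely many in each degree.

In this paper we determine what becomes of that theorem when the homology is an arbitrary \emph{cofree} coalgebra. By this we mean that
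\[
H_*(C;k)\cong\Gamma_k[x_i\mid i\in I]\otimes\Lambda_k(y_j\mid j\in J),
\]
where the $x_i$ have even degree, the $y_j$ have odd degree, and $I$ and $J$ are any sets. The $E_2$-page is then
\[
E_2\cong H_*(C;k)\otimes\Lambda_k(z_i\mid i\in I)\otimes k[w_j\mid j\in J],
\]
with $z_i$ in bidegree $(1,|x_i|)$ and $w_j$ in bidegree $(1,|y_j|)$. In place of cocommutativity we only need $C$ to be an $\E_2$-coalgebra.

The answer is governed by one number. Let $N(C)$ be the least $N$ for which some class $u$ of odd degree in $H^*(C;k)$ has a nonzero $N$-fold Massey power $\langle u,\dots,u\rangle$, and let $N(C)=\infty$ if there is no such $N$. Massey powers are recalled in Section \ref{sect:massey}.

\begin{thm}\label{thm:main}
Let $k$ be a field of characteristic $p\geq0$, and let $C$ be an $\E_2$-coalgebra spectrum such that $H_*(C;k)$ is cofree.
\begin{enumerate}
\item The coB\"okstedt spectral sequence collapses at $E_2$ if and only if $N(C)=\infty$.
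\item If $N=N(C)$ is finite, then $p>0$, the number $N$ is a power of $p$ with $N\geq3$, and the first nonzero differential is $d_{N-1}$.
\item If the cogenerators have positive degrees and there are finitely many in each degree, then the spectral sequence collapses at $E_2$ if and only if $C\sma Hk$ is formal as a coassociative coalgebra.
\end{enumerate}
\end{thm}

A formula for $d_{N-1}$ is given in Theorem \ref{thm:differential}. If all cogenerators are even there are no odd classes, so we recover \cite[Theorem 1.3]{BGHSZ}. The next result shows that evenness can be replaced by the absence of torsion. Call $C$ \emph{simply connected} if the fiber of its counit is $1$-connected.

\begin{thm}\label{thm:torsionfree}
Let $k$ and $C$ be as in Theorem \ref{thm:main}. Suppose that $p=0$, or that $H_*(C;\Z)$ has no $p$-torsion. Then the coB\"okstedt spectral sequence collapses at $E_2$. If $C$ is also simply connected, there is an isomorphism of graded $k$-modules
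\[
H_*(\coTHH(C);k)\cong H_*(C;k)\otimes\Lambda_k(z_i\mid i\in I)\otimes k[w_j\mid j\in J],
\]
where $|z_i|=|x_i|-1$ and $|w_j|=|y_j|-1$.
\end{thm}

Odd cogenerators have been studied mostly for a simply connected space whose cohomology is exterior on generators of odd degrees $i_1\leq\dots\leq i_n$. Kuribayashi and Yamaguchi \cite{KY} treated two generators, with restrictions on the degrees. Bohmann, Gerhardt and Shipley \cite[Theorem 1.3]{BGS} extended this, and computed $H_*(\LL X;k)$ for any $n$ when
\[
i_n+(i_1+\dots+i_n)\leq p(i_1-1).
\]
We obtain the same answer under weaker hypotheses.

\begin{thm}\label{thm:exterior}
Let $k$ be a field of characteristic $p>0$. Let $X$ be a simply connected space such that $H^*(X;k)$ is exterior on generators of odd degrees $i_1\leq\dots\leq i_n$. Suppose that
\[
n\leq3\qquad\text{or}\qquad i_3+\dots+i_n\leq p(i_1-1).
\]
Then there is an isomorphism of graded $k$-modules
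\[
H_*(\LL X;k)\cong\Lambda_k(y_1,\dots,y_n)\otimes k[w_1,\dots,w_n],\qquad |y_j|=i_j,\quad |w_j|=i_j-1.
\]
\end{thm}

One might hope that this formula needs no hypothesis on the degrees. That is false at every prime, and both of our hypotheses are sharp in the following sense.

\begin{thm}\label{thm:sharp}
There are simply connected finite complexes $X$ of each of the following kinds for which $H^*(X;\F_p)$ is exterior on odd generators and the conclusion of Theorem \ref{thm:exterior} fails.
\begin{enumerate}
\item For every prime power $N=p^j\geq3$, a closed manifold whose first nonzero coB\"okstedt differential is $d_{N-1}$. If $p=2$, then $\Sq^1$ vanishes on its cohomology.
\item For every odd prime $p$, a closed manifold with $n=4$.
\item For every odd $i_1\geq3$ and every prime $p\geq(3i_1+1)/2$, a complex with $i_3+\dots+i_n=p(i_1-1)+1$.
\end{enumerate}
\end{thm}

Thus every page allowed by Theorem \ref{thm:main} occurs. Taking $i_1=3$ in (3) shows that the inequality in Theorem \ref{thm:exterior} cannot be relaxed by one at any prime $p\geq5$. We do not claim that it is optimal at $2$ or $3$, nor that four generators suffice for a counterexample at $2$. Part (1) also shows that the condition $\Sq^1=0$, which appears in the literature as a criterion for collapse, is not sufficient; see Remark \ref{rem:sq1}.

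Several ingredients have a history. Massey powers are due to Kraines \cite{Kr}, and the relation of Massey products to Eilenberg--Moore differentials is studied in \cite{KS,Kr2}. Hunter \cite{Hu} computed the analogous differential $d^{p-1}$ in the B\"okstedt spectral sequence, and \cite{BGS} constrains coB\"okstedt differentials by means of a Hopf structure. Saneblidze \cite{San} showed that Massey powers in a Hirsch algebra have finite order, and deduced that they vanish in characteristic zero; Lemma \ref{lem:torsion} is a version of his result. Our passage from generators to formality follows Munkholm's treatment of polynomial cohomology \cite{Mun}. The point that makes our criterion exact is that, for cofree homology, coHochschild homology detects the first nonzero Massey power even when it is decomposable.

The paper is organized as follows. Section \ref{sect:massey} treats Massey powers in the dual of an $\E_2$-coalgebra. In Section \ref{sect:ss} we compute the first differential and prove Theorem \ref{thm:main}. Section \ref{sect:computations} contains Theorems \ref{thm:torsionfree} and \ref{thm:exterior}, and Section \ref{sect:examples} contains the examples of Theorem \ref{thm:sharp}. The case of three generators needs an argument in $K$-theory, which is given in Appendix \ref{appendix}.

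\section{Massey powers: Definitions and examples}\label{sect:massey}

Our differential graded algebras (dgas) are unital and $\Z$-graded, with differential of degree $1$.

\begin{defn}[Kraines \cite{Kr}]
Let $B$ be a dga, let $u\in H^{2m+1}(B)$, and let $M\geq2$. A \emph{defining system of length $M-1$} for $u$ consists of elements $a_i\in B^{2mi+1}$, for $1\leq i<M$, such that
\[
da_s=\sum_{i+j=s}a_ia_j\quad(1\leq s<M),\qquad [a_1]=u.
\]
The element $c=\sum_{i+j=M}a_ia_j$ is then a cocycle. Its class in $H^{2mM+2}(B)$ is called an \emph{$M$-fold Massey power} of $u$.
\end{defn}

The class $[c]$ vanishes exactly when the system can be extended by one more term. Defining systems can be pushed forward along maps of dgas. They can also be lifted along surjective quasi-isomorphisms: at each step the error in a chosen lift is a cocycle in the acyclic kernel, and so can be corrected. Hence a defining system, together with its Massey power, can be transported along any morphism in the homotopy category of dgas.

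As in \cite{BGS}, we take coalgebra spectra to be coalgebras in the $\infty$-category of spectra. Suspension spectra of spaces are $\E_\infty$-coalgebras, as are the cofibrant cocommutative coalgebra spectra of \cite{BGHSZ}. In particular they are $\E_2$-coalgebras.

Let $C$ be an $\E_2$-coalgebra spectrum and $R$ a commutative ring. The function spectrum $F(C,HR)$ is an $\E_2$-algebra over $HR$. We represent its underlying $\E_1$-algebra by a cofibrant dga $A=A_R$ over $R$ \cite[Proposition 7.1.4.6]{HA}, so that $H^*(A)=H^*(C;R)$. For $C=\Sigma^\infty_+X$ this is a model of the singular cochain algebra. An $\E_2$-algebra is an algebra object in $\E_1$-algebras \cite[Theorem 5.1.2.2]{HA}. There are therefore maps of dgas
\begin{equation}\label{eq:mu}
A\otimes A\xleftarrow{\ \pi\ }P\xrightarrow{\ \mu\ }A,
\end{equation}
with $\pi$ a surjective quasi-isomorphism, such that $\mu\pi^{-1}$ restricts to the identity on each factor in the homotopy category. On cohomology $\mu\pi^{-1}$ is a ring map, so it sends $h\otimes h'$ to $hh'$. This diagram is all that we use of the $\E_2$-structure.

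\begin{lemma}\label{lem:additive}
Let $f$ and $f'$ be $M$-fold Massey powers of classes $u,u'\in H^{2m+1}(A)$, and let $h\in H^*(A)$ have even degree. Then $f+f'$ is an $M$-fold Massey power of $u+u'$, and $h^Mf$ is an $M$-fold Massey power of $hu$.
\end{lemma}

\begin{proof}
Let $(a_i)$ and $(a_i')$ be the defining systems, and represent $h$ by a cocycle. Then $(a_i\otimes1+1\otimes a_i')$ is a defining system in $A\otimes A$, because $a_i\otimes1$ and $1\otimes a_j'$ anticommute. So is $(h^i\otimes a_i)$. Their Massey powers are $f\otimes1+1\otimes f'$ and $h^M\otimes f$. Now transport these systems along \eqref{eq:mu}.
\end{proof}

\begin{lemma}[Cf. \cite{San}]\label{lem:torsion}
Every $M$-fold Massey power in $H^*(A)$ is annihilated by $M$.
\end{lemma}

\begin{proof}
First consider a defining system $a_1,\dots,a_{M-1}$ in any dga $B$, with $|a_1|=2m+1$ and with associated cocycle $c$. Let $t$ be a central variable of degree $-2m$ and put $a=\sum a_it^i$. Then
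\begin{equation}\label{eq:curvature}
a^2-da\equiv ct^M\pmod{t^{M+1}}.
\end{equation}
For $l\leq M$ the operator $d-[a,-]$ is therefore a differential on $B[t]/t^l$. Call this complex $B(a)_l$. There are short exact sequences
\begin{equation}\label{eq:ses}
0\to B\xrightarrow{\,t^{l-1}\,}B(a)_l\to B(a)_{l-1}\to0.
\end{equation}
Differentiating \eqref{eq:curvature} with respect to $t$ gives
\[
(d-[a,-])(\partial a/\partial t)=-Mct^{M-1}\qquad\text{in }B(a)_M.
\]
So $M[c]$ lies in the kernel of $t^{M-1}\colon H^*(B)\to H^*(B(a)_M)$.

Now let $B=A$. Lift $a\otimes1$ to a defining system $\tilde a$ in $P$ and put $b=\mu(\tilde a)$. The Massey power of $b$ is again $[c]$, so it suffices to show that $t^{M-1}\colon H^*(A)\to H^*(A(b)_M)$ is injective. Since $a\otimes1$ commutes with $1\otimes A$ in the graded sense, there are chain maps
\[
A(0)_l\xrightarrow{\,1\otimes-\,}(A\otimes A)(a\otimes1)_l\xleftarrow{\ \pi\ }P(\tilde a)_l\xrightarrow{\ \mu\ }A(b)_l,
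\]
compatible with \eqref{eq:ses}. By the five lemma and induction on $l$, the middle map is a quasi-isomorphism. The resulting map $H^*(A(0)_l)\to H^*(A(b)_l)$ is the identity for $l=1$, so by the same induction it is an isomorphism for $l=M$. For the untwisted complex $A(0)_M$, the map $t^{M-1}$ is split injective. Hence it is injective on cohomology for $A(b)_M$.
\end{proof}

From now on $N(C)$ is defined as in the introduction, using the dga $A_k$. Every odd class has a defining system of length $M-1$ for each integer $2\leq M\leq N(C)$. For a space $X$ we write $N(X)$ for $N(\Sigma^\infty_+X)$.

\begin{ex}\label{ex:kraines}
Let $p$ be odd and let $u\in H^{2m+1}(X;\F_p)$. Kraines \cite[Theorem 14]{Kr} proved that the $p$-fold Massey power of $u$ is defined and equals $\beta\mathcal P^mu$, up to a sign depending on conventions.
\end{ex}

\begin{ex}\label{ex:cyclic}
Let $G$ be a finite cyclic group whose order has $p$-part $N=p^j>1$, and let $u\in H^1(BG;\F_p)$ take the value $1$ on a generator. In the algebra of inhomogeneous cochains, the equation $da=a^2$ says that $1-a$ is multiplicative. A defining system of length $M-1$ for $u$ is therefore a homomorphism $G\to(\F_p[t]/t^M)^\times$ sending the generator to an element $1-t+\cdots$. Any such power series satisfies
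\[
(1-t+\cdots)^{|G|}\equiv1-(|G|/N)\,t^N\pmod{t^{N+1}}.
\]
So $u$ has a defining system of length $N-1$, and none of length $N$.
\end{ex}

\section{Differentials in the coB\"okstedt spectral sequence}\label{sect:ss}

The coB\"okstedt spectral sequence is the Bousfield--Kan spectral sequence of $\coTHH^\bullet(C)\sma Hk$, where $\coTHH^s(C)=C^{\sma(s+1)}$. We first record that the Mittag-Leffler hypothesis of \cite[Corollary 4.5]{BGHSZ} is automatic in the simply connected case. The argument is the standard connectivity estimate, used for suspension spectra in \cite{Mal}.

\begin{prop}\label{prop:convergence}
If $C$ is a simply connected coalgebra spectrum, then the coB\"okstedt spectral sequence converges strongly to $H_*(\coTHH(C);k)$, with a finite filtration in each degree.
\end{prop}

\begin{proof}
Let $\overline C$ be the fiber of the counit. In the tower for $\coTHH^\bullet(C)$, the fiber of $\Tot_s\to\Tot_{s-1}$ is $\Omega^s(C\sma\overline C^{\sma s})$, which is $(s-1)$-connected. So the connectivity of $\coTHH(C)\to\Tot_s$ tends to infinity with $s$. For each $q$, the tower $H_q(\Tot_s;k)$ is therefore eventually constant with value $H_q(\coTHH(C);k)$. Since $\Tot_s$ is a finite limit it commutes with $-\sma Hk$, so this tower is the one that defines the spectral sequence.
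\end{proof}

For the rest of this section, $C$ is an $\E_2$-coalgebra spectrum and $D=H_*(C;k)$ is cofree. Put $A=A_k$ and $H=H^*(A)=D^\vee$, where $(-)^\vee$ is the graded dual. With respect to the monomial basis of $D$, let $v_i\in H$ be dual to $x_i$ and let $u_j\in H$ be dual to $y_j$. We call the $u_j$ the \emph{odd generators}. The homogeneous elements of $H$ are the homogeneous formal power series in the $v_i$ and $u_j$, and $H$ contains the subalgebra
\[
S=k[v_i\mid i\in I]\otimes\Lambda_k(u_j\mid j\in J).
\]
Under the hypothesis of Theorem \ref{thm:main}(3) we have $S=H$. Every odd class in $H$ has square zero, also in characteristic $2$, and so $N(C)\geq3$.

Filter the normalized Hochschild complex of $A$ by the length $s$ of a chain $a_0[a_1|\cdots|a_s]$. This gives a spectral sequence $(E^r(A),d^r)$ with $E^2(A)=\HH_*(H)$. Duality over $k$ is lax symmetric monoidal, so the cyclic bar construction of $A$ maps to the dual of $\coTHH^\bullet(C)\sma Hk$. Duality is also exact, and it takes the $\Tot$ tower to the skeletal filtration. We obtain a map of spectral sequences
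\[
\kappa\colon E^r(A)\to(E_r)^\vee.
\]
On the first page it is induced by the evaluation maps $H^{\otimes(s+1)}\to(D^{\otimes(s+1)})^\vee$.

The spectral sequence $E^r(A)$ is multiplicative; compare \cite{NT}. Indeed, the shuffle map respects the filtrations, and $\pi$ is an isomorphism from the first page on. So \eqref{eq:mu} gives a pairing of spectral sequences
\[
E^r(A)\otimes E^r(A)\to E^r(A\otimes A)\cong E^r(P)\to E^r(A),
\]
which on $E^2$ is the shuffle product of $\HH_*(H)$.

For $h\in H$ let $\sigma h\in\HH_1(H)$ be the class of $1[h]$. For an odd class $u$ let $\gamma_s(\sigma u)\in\HH_s(H)$ be the class of $1[u|\cdots|u]$, and put $\gamma_s=0$ for $s<0$. These classes satisfy $\gamma_s\gamma_t=\binom{s+t}{s}\gamma_{s+t}$. The K\"unneth theorem and the classical one-variable computations give
\begin{equation}\label{eq:hkr}
\HH_*(S)=S\otimes\Lambda_k(\sigma v_i\mid i\in I)\otimes\Gamma_k[\sigma u_j\mid j\in J],
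\end{equation}
and $\sigma\colon S\to\HH_1(S)$ is the universal derivation.

\begin{lemma}\label{lem:detect}
\begin{enumerate}
\item An element of $E_2$ that pairs to zero with all of $\HH_*(S)$ is zero.
\item If $p>0$, then $\kappa\sigma\colon H^q\to(E_2)^\vee$ is injective whenever $2p\nmid q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Grade $D$ and $S$ by the exponent vectors of monomials. The normalized coHochschild complex of $D$ is the direct sum of its homogeneous pieces for this grading. Each piece is finite dimensional and is dual to the corresponding piece of the normalized Hochschild complex of $S$. This proves (1). With \eqref{eq:hkr} it also gives the description of $E_2$ in the introduction, as in \cite[Proposition 5.1]{BGHSZ}.

If $\kappa\sigma h=0$, it follows that $\sigma$ annihilates, in $\HH_1(S)$, every monomial occurring in $h$. All partial derivatives of such a monomial vanish. So it contains no $u_j$, and each $v_i$ occurs with exponent divisible by $p$. Its degree is therefore divisible by $2p$.
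\end{proof}

\begin{lemma}\label{lem:chain}
Let $M\geq3$ and let $f$ be an $M$-fold Massey power of an odd class $u\in H$. Then each $\gamma_s(\sigma u)$ is a $d^r$-cycle for $2\leq r<M-1$, and
\[
d^{M-1}\gamma_s(\sigma u)=\sigma f\cdot\gamma_{s-M}(\sigma u).
\]
\end{lemma}

\begin{proof}
With the usual signs, the Hochschild boundary of a chain whose entries $b_i$ all have odd degree is
\begin{align*}
\partial\bigl(1[b_1|\cdots|b_q]\bigr)={}&b_1[b_2|\cdots|b_q]-b_q[b_1|\cdots|b_{q-1}]\\
&+\sum_i1[\cdots|b_ib_{i+1}|\cdots]-\sum_i1[\cdots|db_i|\cdots].
\end{align*}
Let $a_1,\dots,a_{M-1}$ be a defining system whose cocycle $c$ represents $f$, and put
\[
g_s=\sum_{q}\ \sum_{\substack{i_1+\dots+i_q=s\\1\leq i_1,\dots,i_q<M}}1[a_{i_1}|\cdots|a_{i_q}].
\]
This chain has filtration $s$ and leading term $1[a_1|\cdots|a_1]$. In $\partial g_s$ the first two kinds of terms cancel, since the index set is invariant under cyclic permutation. The terms containing some $da_i$ cancel those containing a product $a_ia_j$ with $i+j<M$. What remains are the terms containing a product $a_ia_j$ with $i+j\geq M$. These have length at most $s-M+1$. Those of length exactly $s-M+1$ add up to
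\[
\sum1[a_1|\cdots|a_1|c|a_1|\cdots|a_1],
\]
with $s-M$ entries $a_1$ and with $c$ in every possible position. This represents the shuffle product of $\sigma f$ and $\gamma_{s-M}(\sigma u)$.
\end{proof}

We can now prove parts (1) and (2) of Theorem \ref{thm:main} in a more precise form.

\begin{thm}\label{thm:differential}
Let $N=N(C)$. In the coB\"okstedt spectral sequence, $d_r=0$ for $2\leq r<N-1$. Suppose that $N$ is finite. Then $p>0$, the number $N$ is a power of $p$, and every odd class $u$ has exactly one $N$-fold Massey power $\langle u\rangle$. The differential $d_{N-1}$ is nonzero. It is adjoint, up to sign, to the derivation $\HH_*(S)\to\HH_*(H)$ that vanishes on $S$ and on the $\sigma v_i$ and satisfies
\[
\gamma_s(\sigma u_j)\longmapsto\sigma\langle u_j\rangle\cdot\gamma_{s-N}(\sigma u_j).
\]
\end{thm}

\begin{proof}
If $h$ is a cocycle of $A$, then $h[\ ]$ and $1[h]$ are Hochschild cycles. So the elements of $S$ and the $\sigma v_i$ are permanent cycles in $E^r(A)$. Let $M$ be an integer with $3\leq M\leq N$. Every $u_j$ has a defining system of length $M-1$. By Lemma \ref{lem:chain}, \eqref{eq:hkr} and the Leibniz rule, the image of $\HH_*(S)$ consists of $d^r$-cycles for $2\leq r<M-1$. Applying $\kappa$ and Lemma \ref{lem:detect}(1), we find by induction on $r$ that $d_r=0$ in this range. This proves the first assertion.

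Now suppose that $N$ is finite, so that $E_{N-1}=E_2$. There is a nonzero $N$-fold Massey power, and Lemma \ref{lem:torsion} shows that $p>0$ and $p\mid N$. Let $f$ be any $N$-fold Massey power of a class $u\in H^{2m+1}$. By Lemma \ref{lem:chain},
\begin{equation}\label{eq:key}
d_{N-1}^\vee\,\kappa\bigl(\gamma_N(\sigma u)\bigr)=\pm\kappa\sigma f.
\end{equation}
The degree of $f$ is $2mN+2\equiv2\pmod{2p}$, and $\kappa\sigma$ is injective in this degree by Lemma \ref{lem:detect}(2). Hence $f$ is determined by $u$, and $d_{N-1}\neq0$. The formula for $d_{N-1}$ follows from Lemma \ref{lem:chain} and the Leibniz rule.

If $N$ were not a power of $p$, some $\binom Ns$ with $0<s<N$ would be nonzero in $k$. Then $\gamma_N(\sigma u)$ would be a multiple of the product of the $d^{N-1}$-cycles $\gamma_s(\sigma u)$ and $\gamma_{N-s}(\sigma u)$. By \eqref{eq:key} every $N$-fold Massey power would vanish, which is a contradiction.
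\end{proof}

\begin{cor}\label{cor:generators}
If $N=N(C)$ is finite, then $\langle u_j\rangle\neq0$ for some odd generator $u_j$. This generator has no defining system of length $N$.
\end{cor}

\begin{proof}
If every $\langle u_j\rangle$ vanished, then $d_{N-1}$ would vanish by Lemma \ref{lem:detect}(1). The second assertion follows from the uniqueness of $\langle u_j\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only (3) remains. Formality means that $C\sma Hk$ is equivalent, as an $\E_1$-coalgebra over $Hk$, to $D$ with zero differential. In that case the spectral sequence is that of a double complex with zero internal differential, and it collapses.

Conversely, suppose that it collapses, so that $N(C)=\infty$. Each $u_j$ then has a defining system of infinite length. This is a map to $A$ from the free dga $k\langle a_1,a_2,\dots\rangle$ with $da_s=\sum_{0<i<s}a_ia_{s-i}$. That dga is the cobar-bar resolution of $\Lambda_k(u_j)$, so we obtain a morphism $\Lambda_k(u_j)\to A$ in the homotopy category. A cocycle representing $v_i$ gives a map $k[v_i]\to A$.

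Enumerate all the generators, and let $S_q\subset S$ be generated by the first $q$ of them. Multiplying the morphisms above by means of \eqref{eq:mu} gives morphisms $S_q\to A$. Each extends the previous one, because $\mu\pi^{-1}$ is unital. Since $S$ is the homotopy colimit of the $S_q$, they extend to a morphism $S\to A$. It induces the identity of $S=H$, so $A$ is formal. Finally, duality is a symmetric monoidal anti-equivalence between connective and coconnective $Hk$-modules of finite type. Hence $C\sma Hk$ is formal.
\end{proof}

\begin{rem}
In characteristic $2$, the cofree functor of \cite{BGHSZ} produces divided power coalgebras on classes of both parities. For such a homology coalgebra the spectral sequence always collapses. Indeed, $\HH_*(S)$ is then generated by the permanent cycles $v_i$ and $\sigma v_i$, and Lemma \ref{lem:detect}(1) holds with the same proof.
\end{rem}

\section{Computational results}\label{sect:computations}

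To apply Theorem \ref{thm:main} we lift Massey powers to characteristic zero, where Lemma \ref{lem:torsion} makes them torsion. When $p>0$, let $W$ be a Cohen ring for $k$, that is, a complete discrete valuation ring with uniformizer $p$ and residue field $k$. The spectrum $F(C,HW)$ is $p$-complete. Its homotopy groups are thus derived $p$-complete, and such a group is zero if it is $p$-divisible. Defining systems in $A_W$ reduce to defining systems in $A_k$.

\begin{lemma}\label{lem:lift}
Let $C$ be as in Theorem \ref{thm:main}, with $N=N(C)$ finite. Suppose that $u\in H^{2m+1}(C;k)$ lifts to $H^{2m+1}(C;W)$ and that $\langle u\rangle\neq0$. Then $H^{2mM+2}(C;W)$ has nonzero torsion for some positive multiple $M$ of $p$.
\end{lemma}

\begin{proof}
A lift of $u$ has no defining system of length $N$, since $u$ has none. So it has a nonzero $M$-fold Massey power for some $M\leq N$. This class is annihilated by $M$, so it is torsion and $M$ is not a unit in $W$.
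\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsionfree}]
For $p=0$, collapse follows from Theorem \ref{thm:main}. Let $p>0$. If $G$ is a torsion-free $\Z_{(p)}$-module, then $\mathrm{Ext}^1_{\Z_{(p)}}(G,W)$ is $p$-divisible and derived $p$-complete, hence zero. So the universal coefficient theorem shows that $H^*(C;W)$ is torsion-free. In particular every class of $H^*(C;k)$ lifts. Corollary \ref{cor:generators} and Lemma \ref{lem:lift} now give $N(C)=\infty$. The last assertion follows from Proposition \ref{prop:convergence}.
\end{proof}

Exterior cohomology is compatible with torsion, but only in a restricted range of degrees.

\begin{prop}\label{prop:range}
Let $p>0$, and let $C$ be an $\E_2$-coalgebra spectrum such that $H^*(C;k)$ is exterior on $n\geq2$ generators of odd degrees $3\leq i_1\leq\dots\leq i_n$. Put $e=i_3+\dots+i_n$.
\begin{enumerate}
\item If $H^q(C;W)$ has nonzero torsion, then $H^{q-1}(C;k)$ and $H^q(C;k)$ are both nonzero, and $i_1+i_2\leq q\leq e+1$.
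\item If $e\leq p(i_1-1)$, then the coB\"okstedt spectral sequence collapses at $E_2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Multiplication by $p$ on $H^q(C;W)$ is not injective. It is not surjective either, since the group is nonzero and derived $p$-complete. The Bockstein sequence gives the first claim. One of $q-1$ and $q$ is even, and it is not $0$ because there is no cohomology in degrees $\pm1$. Hence $q\geq i_1+i_2$. The dimensions of the cohomology groups are symmetric under $j\mapsto i_1+i_2+e-j$. The same argument therefore gives $i_1+i_2+e-q+1\geq i_1+i_2$, that is, $q\leq e+1$.

(2) Suppose that $N=N(C)$ is finite, and choose a generator $u$ of degree $i$ with $\langle u\rangle\neq0$. If $u$ lifts to $W$, then Lemma \ref{lem:lift} produces torsion in a degree at least $p(i_1-1)+2>e+1$. This contradicts (1). If $u$ does not lift, then $H^{i+1}(C;W)$ has torsion, and so $i+1\geq i_1+i_2$. Since $N\geq p$ and $N\geq3$, the degree of $\langle u\rangle$ is
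\[
N(i-1)+2\geq N(i_1-1)+N(i_2-1)+2\geq e+3i_2-1>e+i_1+i_2.
\]
This exceeds the top degree of $H^*(C;k)$, which is again a contradiction.
\end{proof}

For spaces with three generators no inequality is needed.

\begin{prop}\label{prop:three}
Let $X$ be a simply connected space such that $H^*(X;\F_p)$ is exterior on three generators of odd degree. Then $N(X)=\infty$.
\end{prop}

Degree considerations leave one family of cases, which we exclude with Adams operations. The proof is in Appendix \ref{appendix}.

\begin{proof}[Proof of Theorem \ref{thm:exterior}]
The hypothesis and the conclusion are unaffected by extension of the field, so we may take $k=\F_p$. If $n\leq1$, there is no cohomology in positive even degrees, and $N(X)=\infty$. If $n=2$, or if the inequality holds, the spectral sequence collapses by Proposition \ref{prop:range}. If $n=3$, it collapses by Proposition \ref{prop:three}. Now apply Proposition \ref{prop:convergence} and the equivalence $\coTHH(\Sigma^\infty_+X)\simeq\Sigma^\infty_+\LL X$.
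\end{proof}

By Theorem \ref{thm:main}(3), the spaces in Theorem \ref{thm:exterior} are moreover formal over $k$.

\section{Examples with nonzero differentials}\label{sect:examples}

We now prove Theorem \ref{thm:sharp}. Coefficients are in $\F_p$ unless stated otherwise. For a simply connected finite complex, $E_2$ is finite dimensional in each total degree. By Proposition \ref{prop:convergence}, a nonzero differential makes $H_*(\LL X)$ strictly smaller than $E_2$ in some degree. So it is enough to construct spaces with $N(X)$ finite.

For part (1) we transfer Example \ref{ex:cyclic} to a manifold, using the following computation of Quillen \cite{Qu}. Let $\ell$ be a prime with $\ell\equiv1\pmod p$, and with $\ell\equiv1\pmod4$ if $p=2$. Let $F$ be the homotopy fiber of $\psi^\ell-1\colon BU\to BU$. Then
\[
H^*(F)=\F_p[c_1,c_2,\dots]\otimes\Lambda(e_1,e_2,\dots),\qquad|e_q|=2q-1,
\]
where the $c_q$ are the Chern classes pulled back from $BU$. Put $T_r=B(\F_\ell^\times)^r$, so that $H^*(T_r)=\F_p[v_1,\dots,v_r]\otimes\Lambda(u_1,\dots,u_r)$ with $|u_i|=1$ and $|v_i|=2$. There are maps $T_r\to F$, jointly injective on cohomology, under which
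\begin{equation}\label{eq:quillen}
1+\sum_qc_q\longmapsto\prod_i(1+v_i),\qquad\sum_qe_q\longmapsto\sum_iu_i\prod_{i'\neq i}(1+v_{i'}).
\end{equation}
Write $s_q$ for the Newton polynomial in the Chern classes, which restricts to $\sum v_i^q$.

\begin{lemma}\label{lem:F}
Let $N$ be the $p$-part of $\ell-1$. Every odd class of $H^*(F)$ has a defining system of length $N-1$. For every $m\geq0$, some nonzero multiple of $s_{mN+1}$ is an $N$-fold Massey power.
\end{lemma}

\begin{proof}
Example \ref{ex:cyclic} and Corollary \ref{cor:generators} give $N(T_r)=N$. By naturality, $\langle u_i\rangle=\varepsilon v_i$ for a nonzero scalar $\varepsilon$ independent of $i$ and $r$. An $M$-fold Massey power in $H^*(F)$ with $M<N$ restricts to zero on every $T_r$, so it is zero. This proves the first claim.

By \eqref{eq:quillen}, the component of degree $2m+1$ of $(-1)^m(\sum e_q)/(1+\sum c_q)$ restricts to $\sum u_iv_i^m$. Lemma \ref{lem:additive} and the uniqueness in Theorem \ref{thm:differential} give
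\[
\Bigl\langle\sum_iu_iv_i^m\Bigr\rangle=\varepsilon\sum_iv_i^{mN+1}.
\]
So the $N$-fold Massey power of that component is $\varepsilon s_{mN+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
By Dirichlet's theorem there is a prime $\ell$ such that the $p$-part of $\ell-1$ is $N$. Put $G=SU(pN+1)$ and $B=G\times G$. Let $\eta\in K^{-1}(G)$ be the class of the inclusion $G\to U$. Let $\xi\in\widetilde K^0(B)$ correspond to $\eta\times\eta$ under Bott periodicity. For large $r$, the stable class $\psi^\ell\xi-\xi$ is represented by a smooth principal $SU(r)$-bundle $X\to B$. The total space $X$ is a closed simply connected manifold. There is a map $X\to F$ covering $\xi\colon B\to BU$, which on fibers is the inclusion $SU(r)\to U$.

The Serre spectral sequence of $U\to F\to BU$ collapses, by comparison of Poincar\'e series. So $H^*(F)\to H^*(SU(r))$ is surjective. Choose odd classes of $H^*(F)$ that restrict to exterior generators of $H^*(SU(r))$, and note that they have square zero. By the Leray--Hirsch theorem, $H^*(X)$ is exterior on the images of these classes and of the generators of $H^*(B)$. Each of these generators has a defining system of length $N-1$, by Lemma \ref{lem:F} for those from $F$ and by Theorem \ref{thm:torsionfree} for those from $B$. Corollary \ref{cor:generators} gives $N(X)\geq N$.

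For the opposite inequality, recall that $\mathrm{ch}(\eta)=\sum_{a=1}^{pN}\pm x_{2a+1}/a!$, where the $x_{2a+1}$ are exterior generators of $H^*(G;\Z)$. Hence, in integral cohomology,
\[
s_{q+1}(\xi)=(q+1)!\,\mathrm{ch}_{q+1}(\xi)=(q+1)\sum_{a+b=q}\pm\binom qa\,x_{2a+1}\times x_{2b+1}.
\]
Take $q=(p+1)N$. The coefficient with $a=N$ and $b=pN$ is $\pm1$ modulo $p$, by Lucas's theorem. So $s_{(p+1)N+1}$ has nonzero image in $H^*(B)\subset H^*(X)$. Lemma \ref{lem:F} with $m=p+1$ now shows that $N(X)=N$.

If $p=2$, then $4\mid\ell-1$. So $\Sq^1$ vanishes on each $H^*(T_r)$, and hence on $H^*(F)$. It also vanishes on $H^*(B)$, and therefore on $H^*(X)$.
\end{proof}

\begin{rem}\label{rem:sq1}
It is asserted in \cite[Remark 3.7]{KMN} that the formula of Theorem \ref{thm:exterior} holds at $p=2$ whenever $\Sq^1=0$; compare the collapse theorem of Smith \cite{Sm}. Since the examples above contradict that assertion, we give a second counterexample that does not use Massey powers.

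Define $\xi$ as before, but on $SU(5)\times SU(5)$. Let $X'$ be a principal $SU(r)$-bundle with stable class $4\xi$, pulled back from the smash product. In an exterior algebra over $\Z$, the square of a sum of classes of positive even degree is divisible by $2$. So $c(4\xi)=c(\xi)^4\equiv1\pmod4$, and the Leray--Hirsch theorem applies with $\Z/4$ coefficients. Thus $\Sq^1=0$ on $H^*(X';\F_2)$. This algebra is exterior, because $u^2=\Sq^1\Sq^{2m}u$ for $|u|=2m+1$.

The two copies of $\Sigma\mathbb CP^4\subset SU(5)$ lift to $X'$. Their Whitehead product attaches the top cone of $\Sigma\mathbb CP^4\times\Sigma\mathbb CP^4$, and sliding along that cone deforms it into the fiber. So the corresponding Samelson product is, up to sign, a composite
\[
\mathbb CP^4\sma\mathbb CP^4\to\Omega SU(r)\to\Omega X'
\]
whose first map is the double adjoint of the classifying map. In $\Omega SU\simeq BU$ this first map represents $4(L_1-1)(L_2-1)$, where $L_1$ and $L_2$ are the tautological line bundles. The total Chern class is $1+c_1(L_1)^4c_1(L_2)^4$ modulo $2$, so the first map is nonzero on reduced homology. The second map is injective on homology, because the Serre spectral sequence of the looped bundle lies in even degrees. Hence $H_*(\Omega X';\F_2)$ is not commutative. Commutators map to zero in $H_*(\LL X')$, so the Serre spectral sequence of $\Omega X'\to\LL X'\to X'$ does not collapse. Its second page has the Poincar\'e series of the right-hand side in Theorem \ref{thm:exterior}, so that formula fails for $X'$.
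\end{rem}

The remaining examples are at odd primes. By Example \ref{ex:kraines}, it suffices to find a class $x$ of degree $2m+1$ with $\beta\mathcal P^mx\neq0$. Let $V(q,d)\to S^{2q}$ be the pullback of the unit tangent bundle along a map of degree $d$. It has Euler number $2d$. If $p$ divides $d$ exactly once, its cohomology has a basis $1,y,w,yw$, where $|y|=2q-1$, the class $w$ comes from $S^{2q}$, and $\beta y$ is a nonzero multiple of $w$.

We use the following facts about the $p$-primary homotopy groups of spheres \cite[Chapter XIII]{Toda}.
\begin{enumerate}
\item[(a)] The $p$-primary part of $\pi_{2p}(S^3)$ is $\Z/p$, generated by a class $\alpha_1$ detected by $\mathcal P^1$. For $p\geq5$, the group $\pi_{4p+1}(S^3)$ has no $p$-torsion.
\item[(b)] The stable stems of degree $i$ with $2p-3<i<4p-5$ have no $p$-torsion.
\item[(c)] The stabilization of $\pi_{2m+1+i}(S^{2m+1})$ is $p$-locally bijective for $i<2(m+1)(p-1)-2$, and is surjective when equality holds.
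\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
We first construct a smooth bundle $E\to S^{2p+2}$ with closed simply connected fiber and with two classes $x\in H^3(E)$ and $y\in H^{2p+1}(E)$. These will restrict to exterior generators of the cohomology of the fiber. Up to nonzero scalars they will satisfy $\mathcal P^1x=y$ and $\beta y=w$, where $w$ comes from a generator of $H^{2p+2}(S^{2p+2})$.

For $p=3$, take the principal $Sp(2)$-bundle given by a generator of $\pi_7(Sp(2))$. This generator has degree $\pm12$ on $Sp(2)/Sp(1)=S^7$, and $\mathcal P^1$ is nonzero on $H^3(Sp(2))$. So the bundle has the required properties.

Let $p\geq5$, and let $\alpha\colon S^{2p+1}\to BS^3$ correspond to $\alpha_1$. We want to extend $\alpha$ from a fiber to all of $V(p+1,d)$. The obstruction is obtained by composing $\alpha$ with the clutching function, so it is $d$ times a fixed element of
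\[
\pi_{2p+1}\bigl(\Map(S^{2p+1},BS^3),\alpha\bigr).
\]
The evaluation fibration places this group in an exact sequence between $\pi_{4p+1}(S^3)$ and $\pi_{2p}(S^3)$. It is therefore finite, and by (a) its order is not divisible by $p^2$. So the extension exists for some $d$ that is divisible by $p$ exactly once. Let $E$ be the resulting principal $S^3$-bundle over $V(p+1,d)$. Then $H^*(E)=H^*(V(p+1,d))\otimes\Lambda(x)$, and $\mathcal P^1x$ is nonzero because its restriction to the fiber of $E\to S^{2p+2}$ detects $\alpha_1$. As $y$ spans $H^{2p+1}(E)$, this bundle also has the required properties.

Now let $X$ be the pullback of $E$ along a smooth map $S^3\times S^{2p-1}\to S^{2p+2}$ of degree one. By the Leray--Hirsch theorem, $H^*(X)$ is exterior on generators of degrees $3$, $3$, $2p-1$ and $2p+1$, and $\beta\mathcal P^1x\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(3)]
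Write $i_1=2m+1$, so that $p\geq3m+2$. Let $V=V(2m+1,p)$, and let $Q$ be its pullback along a map $S^{2m+1}\times S^{2m+1}\to S^{4m+2}$ of degree one. Then $H^*(Q)=\Lambda(u,u',y)$, and $\beta y$ is a nonzero multiple of $uu'$. Put
\[
Z=S^{2p-4m-3},\qquad Y=S^{2m+1}\times S^{2p-2m-3},\qquad B=Q\times Z\times Y^{m-1}.
\]
The cohomology of $B$ is exterior on generators of degree at least $2m+1$, and $\dim B=2m(p-1)+4m+2$. Let $z$ be the top class of $Z$, and let $\omega_2,\dots,\omega_m$ be the top classes of the copies of $Y$.

Let $BSG$ classify oriented stable spherical fibrations, and let $BSF$ classify oriented $S^{2m+1}$-fibrations with a section. Both spaces are simply connected with finite homotopy groups. Each is thus the product of its localizations at all primes, and we work in the factors at $p$.

The complex $V\sma Z$ has cells of dimensions $2p-2$, $2p-1$ and $2p+4m$, the second attached by degree $2p$. The map $\alpha_1\colon S^{2p-2}\to BSG$ extends over the second cell because it has order $p$. It extends over the third by (b), since $2p-3<2p+4m-2<4p-5$. Pull the resulting fibration back to $Q\times Z$. On each copy of $Y$, pull back $\alpha_1$ along the collapse map to $S^{2p-2}$. Let $\zeta$ be the Whitney sum of these fibrations over $B$.

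The Wu classes of $\zeta$ are defined by $\mathcal P^iU=q_iU$, where $U$ is the Thom class. Since $\mathcal P^1$ detects $\alpha_1$, after rescaling $z$ and the $\omega_i$ the total Wu class is
\[
(1+yz)(1+\omega_2)\cdots(1+\omega_m).
\]
Hence $q_m=yz\omega_2\cdots\omega_m$ and $\beta q_m\neq0$.

By (c), the map $BSF\to BSG$ is $p$-locally $\bigl(2(m+1)(p-1)-1\bigr)$-connected. This number is at least $\dim B$, because $4m+2\leq2p-3$. So $\zeta$ lifts to an $S^{2m+1}$-fibration $X\to B$ with a section. The space $X$ is simply connected and has the homotopy type of a finite complex. The quotient of $X$ by the section is the Thom space. The Thom class therefore gives $x\in H^{2m+1}(X)$ with
\[
H^*(X)=H^*(B)\otimes\Lambda(x),\qquad\beta x=0,\qquad\beta\mathcal P^mx=(\beta q_m)x\neq0.
\]
The two smallest generators have degree $2m+1$, and the degrees of all the generators add up to $\dim B+2m+1$. So $i_3+\dots+i_n=2mp+1=p(i_1-1)+1$.
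\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:three}}\label{appendix}

We first show that a nonzero Massey power would force a relation $[a,b]=\lambda a^N$ in the homology of $\Omega X$. We then rule out this relation by the method of Adams and Atiyah \cite{AA}.

\begin{proof}[Proof of Proposition \ref{prop:three}]
Let the generators $u_j$ have degrees $2m_j+1$, with $1\leq m_1\leq m_2\leq m_3$. Suppose that $N=N(X)$ is finite, and choose $j$ with $\langle u_j\rangle\neq0$.

\medskip
\noindent\emph{Step 1: The degrees.} The class $\langle u_j\rangle$ has degree $2m_jN+2$, so
\begin{equation}\label{eq:degrees}
m_jN\in\{m_1+m_2,\ m_1+m_3,\ m_2+m_3\}.
\end{equation}
Since $N\geq3$, we have $j\neq3$. Write $m=m_j$. By Proposition \ref{prop:range}(1) the class $u_j$ lifts to the $p$-adic integers $\Z_p$. By Lemma \ref{lem:lift} and Proposition \ref{prop:range}(1), both $H^{2mM+1}(X)$ and $H^{2mM+2}(X)$ are nonzero for some positive multiple $M$ of $p$. So $mM$ belongs both to the set in \eqref{eq:degrees} and to $\{m_1,m_2,m_3,m_1+m_2+m_3+1\}$. This forces $mM=m_1+m_2=m_3$. Now \eqref{eq:degrees} says that $N\in\{M,M+1,2M-1\}$, and $p\mid N$ gives $N=M$. Thus $j=1$ and
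\[
(m_1,m_2,m_3)=(m,(N-1)m,Nm).
\]
We say that a class of degree $2mi$ has \emph{weight} $i$.

\medskip
\noindent\emph{Step 2: Loop space homology.} By Adams's theorem \cite{Ad}, the algebra $H_*(\Omega X)$ is the homology of the cobar construction $\mathcal C$ on the $1$-reduced chains of $X$. The filtration by word length gives a multiplicative spectral sequence that starts from $\mathrm{Cotor}_{H_*(X)}(\F_p,\F_p)=\F_p[a,b,c]$. Here $a$, $b$ and $c$ have word length $1$ and weights $1$, $N-1$ and $N$. It collapses because it lies in even degrees. Choose representatives $a,b,c\in H_*(\Omega X)$. The monomials $a^ib^jc^l$ then form a basis, and $H_*(\Omega X)$ has no zero divisors. The commutator $[a,b]$ has weight $N$ and filtration at least $3$, so
\[
[a,b]=\lambda a^N\qquad\text{for some }\lambda\in\F_p.
\]

We claim that $\lambda\neq0$. Otherwise, let $\mathcal T$ be the free chain algebra on cycles $a,b,c$ and one further generator with boundary $ab-ba$. There is a map $\mathcal T\to\mathcal C$ that is an isomorphism on homology in degrees at most $2mN$. It gives a quasi-isomorphism between the truncations $\tau_{\leq2mN}$ of the two algebras. The truncation of $\mathcal T$ maps to $\F_p[t]/t^{N+1}$ by $a\mapsto t$ and $b,c\mapsto0$. Since $\mathcal C$ is cofibrant, we obtain a map of chain algebras $\mathcal C\to\F_p[t]/t^{N+1}$ that sends the class $a$ to $t$. Such a map is a twisting cochain. Up to signs, its coefficients form a defining system of length $N$ for a nonzero multiple of $u_1$. This contradicts $\langle u_1\rangle\neq0$.

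\medskip
\noindent\emph{Step 3: $K$-theory.} The groups $H^*(\Omega X;\Z_p)$ are free of finite rank and lie in degrees divisible by $2m$. So the Atiyah--Hirzebruch spectral sequence for $K^0(\Omega X;\Z_p)$ collapses. Let $L$ be the module of functionals on $K^0(\Omega X;\Z_p)$ that vanish on some stage of the skeletal filtration. It is a filtered cocommutative Hopf algebra, free over $\Z_p$, and $K^0(\Omega X;\Z_p)=\Hom(L,\Z_p)$. The associated graded algebra of $L/p$ is $H_*(\Omega X)$, so $L/p$ has no zero divisors. Lift $a,b,c$ to elements of the augmentation ideal of $L$ in the corresponding filtrations. The monomials $a^ib^jc^l$ form a basis of $L$.

The transposes $\psi_l$ of the Adams operations $\psi^l$ are commuting Hopf algebra endomorphisms of $L$. On the graded piece of weight $i$, the operator $\psi_l$ is multiplication by $l^{mi}$. The common eigenspaces thus make $L\otimes\Q$ a connected graded Hopf algebra over $\Q_p$. By the Milnor--Moore theorem \cite{MM} it is the enveloping algebra of its Lie algebra of primitives. Comparing Poincar\'e series, this Lie algebra has a basis of three elements, of weights $1$, $N-1$ and $N$.

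The element $a$ is primitive of weight $1$. We can write $b=b_0+\chi(a)$, where $b_0$ is primitive of weight $N-1$ and $\chi(a)=\sum_{i=1}^{N-1}\chi_ia^i$ has coefficients in $\Q_p$. Put
\[
e=[a,b]=[a,b_0]\in L.
\]
This element is primitive of weight $N$, and it is nonzero modulo $p$ by Step 2. It is central, since there are no primitives of higher weight. We can now write
\[
c=\rho e+\mu ab+\nu b+\theta(a),\qquad\theta(a)=\sum_{i=1}^N\theta_ia^i,
\]
with coefficients in $\Q_p$ and $\rho\neq0$. The coefficient of $a\otimes b$ in the coproduct of $c$ is $\mu$, so $\mu\in\Z_p$. Replacing $c$ by $c-\mu ab$, we may assume that $\mu=0$. Then $c$ is the sum of a primitive element and the polynomial $\varphi(a)$, where $\varphi=\theta+\nu\chi$.

The coproducts of $b$ and $c$ lie in $L\otimes L$. So $\binom is\chi_i$ and $\binom is\varphi_i$ lie in $\Z_p$ for $0<s<i$. For fixed $i\geq2$, these binomial coefficients are not all divisible by $p^2$. Hence
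\begin{equation}\label{eq:integral}
p\chi_i,\ p\varphi_i\in\Z_p\qquad(i\geq2).
\end{equation}
Next, $e=\rho^{-1}(c-\nu b-\theta(a))$ lies in $L$, and its leading term modulo $p$ is $\lambda a^N$. So $\rho^{-1}\in p\Z_p$ and $\rho^{-1}\nu\in\Z_p$, and $\rho^{-1}\varphi_N=\rho^{-1}\theta_N$ is a unit. By \eqref{eq:integral}, the valuation of $\rho^{-1}$ is exactly $1$. Therefore
\begin{equation}\label{eq:unit}
p\varphi_N\in\Z_p^\times,\qquad p\nu\in\Z_p.
\end{equation}

\medskip
\noindent\emph{Step 4: The contradiction.} Put $i=N/p$. Let $\omega\in K^0(\Omega X;\Z_p)$ be the functional on $L$ that takes the coefficient of $a^i$. Evaluating $\omega^{\otimes p}$ on the iterated coproduct of $c$ gives
\[
\omega^p(c)=\frac{N!}{(i!)^p}\,\varphi_N.
\]
As $N$ is a power of $p$, this multinomial coefficient has valuation $1$. So $\omega^p(c)$ is a unit by \eqref{eq:unit}. The congruence $\psi^p\omega\equiv\omega^p\pmod p$ shows that $\omega(\psi_pc)$ is a unit.

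On the other hand, the expressions for $b$ and $c$ in terms of eigenvectors give
\begin{align}
\omega(\psi_lc)&=(l^{mi}-l^{mN})\theta_i+(l^{mi}-l^{m(N-1)})\nu\chi_i\label{eq:first}\\
&=(l^{mi}-l^{mN})\varphi_i-(l^{m(N-1)}-l^{mN})\nu\chi_i.\label{eq:second}
\end{align}
We show that this is divisible by $p$ when $l=p$.

Suppose that $i\geq2$, so that $N\geq4$. By \eqref{eq:integral} and \eqref{eq:unit}, the two terms of \eqref{eq:second} have valuations at least $mi-1\geq1$ and $m(N-1)-2\geq1$, as required.

Suppose instead that $i=1$, so that $N=p$ is odd. Since $e$ is central, $[c,b]=\theta'(a)e$, and this element lies in $L$. The ring $L/p$ has no zero divisors and $e$ is nonzero in it. Clearing denominators, we see that $\theta'(a)$ has coefficients in $\Z_p$. In particular $\theta_1\in\Z_p$.

Take $l$ to be a primitive root modulo $p^2$. Since $\omega(\psi_lc)\in\Z_p$, equation \eqref{eq:first} shows that $(l^{m(p-2)}-1)\nu\chi_1\in\Z_p$. The valuation of $l^{m(p-2)}-1$ is $0$ if $p-1$ does not divide $m$, and is $1+v_p(m)$ if it does. In both cases it is at most $m-1$. Hence $p^m\nu\chi_1\in p\Z_p$, and both terms of \eqref{eq:first} are divisible by $p$ when $l=p$.

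In either case $\omega(\psi_pc)$ is not a unit. This contradiction shows that $N(X)=\infty$.
\end{proof}

\end{document}
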